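# A short proof of the untilting theorem for line bundles on perfectoid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfsman-Hopkins proved that the untilting map $\theta:\operatorname{Pic}X^\flat\to\varprojlim\operatorname{Pic}X$ is injective for a perfectoid space $X$ that has a weakly ample line bundle and, geometrically, only constant global functions. We give a one-page proof that needs no ampleness and no homological algebra. It rescales trivializations by one convergent product in the ground field. In supplementary sections we recover the later description of the kernel and image of $\theta$, show that $\theta$ is not always injective, and give short proofs of the three theorems on projectivoid geometry behind the original argument.

## 1. Introduction

Let $K$ be a perfectoid field. Thus $K$ is complete for a nondiscrete nonarchimedean absolute value, has residue characteristic $p$, and Frobenius is surjective on $K^\circ/p$. Let $C$ be a completed algebraic closure of $K$.

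Let $X$ be a perfectoid space over $K$. Its tilt $X^\flat$ has the same underlying topological space, and for every open set $U$,

$$
\mathcal O_{X^\flat}(U)^\times=\{(u_n)_{n\ge0}:\ u_n\in\mathcal O_X(U)^\times,\ u_{n+1}^p=u_n\}.\tag{1}
$$

On affinoid perfectoid opens this is the standard description of the tilt [S, Proposition 5.17 and Theorem 6.3], and both sides are sheaves.

If a line bundle $L$ on $X^\flat$ has transition functions $g_{ij}=(g_{ij,n})_n$, let $L_n$ be the line bundle on $X$ with transition functions $g_{ij,n}$. This defines homomorphisms

$$
\theta:\operatorname{Pic}X^\flat\to\varprojlim_{M\mapsto M^{\otimes p}}\operatorname{Pic}X,\quad L\mapsto(L_n)_n,
\qquad\text{and}\qquad \theta_0:L\mapsto L_0 .
$$

They are the maps on $H^1$ induced by the projections in (1), so they are the maps of [DH19, §5.1] and [DH21, Lemma 3.3].

**Theorem 1.** *Suppose that $H^0(X_C,\mathcal O)=C$, or merely that $\mathcal O(X)^\times=K^\times$. Then $\theta$ is injective. If moreover $\operatorname{Pic}X$ has no $p$-torsion, then $\theta_0$ is injective.*

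### Previous proofs

With the additional hypothesis of a weakly ample line bundle, this is the main theorem of Dorfsman-Hopkins [DH19, Theorem 5.13]. (Base change to an algebraic closure is understood, as usual, with completion.) That proof computes the Picard group and functor of points of projectivoid space, untilts maps to that space, compares the maps by adding one section at a time, and descends along a field extension.

The simplest and strongest previous proof known to me is in [DH21], which credits many of its ideas to Bhatt. Theorem 3.5 there removes ampleness and gives an exact sequence

$$
0\to \varprojlim\nolimits^1\mathcal O(X)^\times\to\operatorname{Pic}X^\flat\xrightarrow{\ \theta\ }\varprojlim\operatorname{Pic}X\to0,\tag{2}
$$

whose first term vanishes when $\mathcal O(X)$ is perfectoid. The sequence comes from derived inverse limits of sheaves, an acyclicity lemma, and two Grothendieck spectral sequences. The vanishing comes from a further spectral sequence argument, a filtration of the unit group, and a perfectoid approximation lemma.

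### What is new

The main contribution is the proof of Theorem 1 in §2. **Its only perfectoid inputs are formula (1) and the definition of a perfectoid field.** It uses no projectivoid geometry, pro-étale topology, descent, derived functors, spectral sequences or approximation lemma, and it never changes the open cover.

The idea that $\varprojlim^1$ of the units is the obstruction belongs to [DH21]. Indeed, Lemma 2 below says that $\varprojlim^1K^\times=0$. Here the obstruction is read directly from transition functions and removed by a formula, modelled on the classical construction of Teichmüller representatives.

The remaining sections are not needed for Theorem 1.

* Section 3 obtains all of (2) for spaces over $K$ by the same direct method. It also gives a space for which $\theta$ is not injective; I know of no earlier example. The paper [DH21] also allows formal schemes and spaces without a ground field, which we do not consider.
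* Section 4 gives short proofs of the other three theorems in the introduction of [DH19].

No result of [DH19] or [DH21] is used in any proof.

## 2. Proof of the main theorem

Since the absolute value is nondiscrete, we can fix $\pi\in K$ with $0<|\pi|<1$ and $|p|\le|\pi|^2$.

**Lemma 2.** *For every sequence $c_0,c_1,\dots$ in $K^\times$ there is a sequence $a_0,a_1,\dots$ in $K^\times$ with*

$$
a_n=c_n\,a_{n+1}^p\qquad(n\ge0).\tag{3}
$$

*Proof.* First we show that

$$
K^\times=(K^\times)^p\,(1+\pi K^\circ).\tag{4}
$$

The group $K^\times$ is generated by the elements $c$ with $|\pi|\le|c|\le1$. For such a $c$, choose $y\in K^\circ$ with $y^p\equiv c \pmod p$. Then $|y^p/c-1|\le|p|/|\pi|\le|\pi|$, which proves (4).

Put $b_0=1$. By (4), we can choose $b_1,b_2,\ldots\in K^\times$ successively so that

$$
d_n:=c_n\,b_{n+1}^p/b_n\in1+\pi K^\circ .
$$

Now set

$$
a_n=b_n\,d_n\,d_{n+1}^{\,p}\,d_{n+2}^{\,p^2}\cdots .
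$$

Since $\pi$ divides $p$, the $p$th power map sends $1+\pi^mK^\circ$ into $1+\pi^{m+1}K^\circ$ for $m\ge1$. Hence the product converges to a unit. Finally, $a_n/a_{n+1}^p=b_nd_n/b_{n+1}^p=c_n$. ∎

**Proof of Theorem 1.** Assume that $\mathcal O(X)^\times=K^\times$. Let $L\in\ker\theta$ have transition functions $g_{ij}=(g_{ij,n})_n$ on an open cover $(U_i)$. Each $L_n$ is trivial, so there are $f_{i,n}\in\mathcal O_X(U_i)^\times$ with

$$
g_{ij,n}=f_{i,n}/f_{j,n}.
$$

Because $g_{ij,n+1}^p=g_{ij,n}$, the units $f_{i,n+1}^p/f_{i,n}$ agree on overlaps. They therefore glue to an element $c_n\in\mathcal O(X)^\times=K^\times$. Take $(a_n)$ from Lemma 2. Then

$$
(a_{n+1}f_{i,n+1})^p=a_{n+1}^p\,c_n\,f_{i,n}=a_nf_{i,n}.
$$

By (1), $F_i=(a_nf_{i,n})_n$ is a unit of $\mathcal O_{X^\flat}(U_i)$. As $g_{ij}=F_i/F_j$, the bundle $L$ is trivial. Thus $\theta$ is injective.

If $\operatorname{Pic}X$ has no $p$-torsion and $L_0$ is trivial, then every $L_n$ is trivial, because $L_n^{\otimes p^n}\cong L_0$. So $\theta_0$ is injective too.

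It remains to note that $H^0(X_C,\mathcal O)=C$ implies $\mathcal O(X)=K$. Let $f\in\mathcal O(X)$ pull back to $c\in C$. On each affinoid perfectoid open $\operatorname{Spa}(A,A^+)$ we have $f\otimes1=1\otimes c$ in $A\widehat\otimes_KC$. The tensor product of two norms over $K$ is a norm [Sn, Proposition 17.4], so this equality holds already in $A\otimes_KC$. Fix a $K$-linear map $\lambda:C\to K$ with $\lambda(1)=1$. Applying $\mathrm{id}\otimes\lambda$ gives $f=\lambda(c)$. ∎

## 3. Complement: arbitrary perfectoid spaces over $K$

Give each perfectoid $K$-algebra $R$ its spectral norm. This norm is complete and power-multiplicative, and its unit ball is $R^\circ$. In this section we use two foundational results of Scholze.

* **(A)** For $f\in R$ and $N\ge1$, there is $g\in R^\flat$ such that $|f-g^\sharp|\le|\pi|\max(|f|,|\pi|^N)$ at every point of $\operatorname{Spa}(R,R^\circ)$ [S, Corollary 6.7(i)].
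* **(B)** For a finite rational cover of an affinoid perfectoid space, the higher Čech cohomology of the power-bounded functions is killed by the maximal ideal of $K^\circ$ [S, Proposition 6.14].

**Lemma 3.** *Formula (4) and Lemma 2 hold with any perfectoid $K$-algebra $R$ in place of $K$.*

*Proof.* A unit $f$ satisfies $|f|\ge|\pi|^N$ everywhere for some $N$. So (A) gives $g^\sharp/f\in1+\pi R^\circ$. Since $g^\sharp$ is a $p$th power, (4) follows. The rest of the proof of Lemma 2 uses only completeness. ∎

The next lemma is a successive approximation argument of classical Cartan type. Compare the lifting arguments in [H, §2].

**Lemma 4.** *Let $(U_i)$ be a finite open cover of a perfectoid space whose finite intersections are affinoid perfectoid. Give the additive Čech complex of $\mathcal O$ the maximum of the spectral norms. Assume:*

$(*)$ *for every $\kappa>1$, each cocycle $z$ of degree $1$ or $2$ has the form $\delta w$ with $\|w\|\le\kappa\|z\|$.*

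*Then every multiplicative cocycle $g_{ij}=1+h_{ij}$ with $\|h\|<1$ is a coboundary.*

*Proof.* Put $\rho=\|h\|$ and fix $\kappa>1$ with $\kappa\rho<1$. The cocycle identity says that $(\delta h)_{ijk}=-h_{ij}h_{jk}$. Applying $(*)$ to $\delta h$ gives $w$ with $\delta w=\delta h$ and $\|w\|\le\kappa\rho^2$. Applying it to $h-w$ gives $b$ with

$$
h_{ij}=w_{ij}+b_j-b_i,\qquad\|b\|\le\kappa\rho<1.
$$

Therefore

$$
g_{ij}\,\frac{1+b_i}{1+b_j}=1+\frac{w_{ij}+h_{ij}b_i}{1+b_j},
$$

and the new error has norm at most $(\kappa\rho)\rho$. Repeat with the same $\kappa$. The errors and the successive corrections $b^{(m)}$ tend to zero geometrically. So the products $u_i=\prod_m(1+b_i^{(m)})$ converge to units with $g_{ij}u_i/u_j=1$. ∎

The following is known from the work of Bhatt and Scholze [BS, §9]. We give a direct proof.

**Lemma 5.** *If $U$ is affinoid perfectoid, then $\operatorname{Pic}U$ has no $p$-torsion.*

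*Proof.* Represent a $p$-torsion class by a cocycle $g_{ij}$ on a finite rational cover, with $g_{ij}^p=f_i/f_j$. This cover satisfies $(*)$, by (B) and scaling, since $|K^\times|$ is dense in $\mathbb R_{>0}$.

By Lemma 3, choose units $v_i$ with $\|f_i/v_i^p-1\|\le|\pi|$. After replacing $g_{ij}$ by $g_{ij}v_j/v_i$, we have $\|g_{ij}^p-1\|\le|\pi|$. Then $g_{ij}$ is power-bounded, and $(g_{ij}-1)^p\equiv g_{ij}^p-1\pmod p$. Hence $\|g_{ij}-1\|^p\le|\pi|<1$, and Lemma 4 applies. ∎

For an abelian group $G$, we write $\varprojlim^1G$ for the group of sequences $(c_n)$ in $G$, modulo those for which (3) has a solution in $G$.

**Theorem 6** (cf. [DH21, Theorem 3.5]). *For every perfectoid space $X$ over $K$ there is an exact sequence (2). If $\mathcal O(X)$ is a perfectoid $K$-algebra, then $\theta$ is an isomorphism.*

*Proof. Surjectivity.* Given $(L_n)\in\varprojlim\operatorname{Pic}X$, fix isomorphisms $L_{n+1}^{\otimes p}\cong L_n$. Cover $X$ by affinoid perfectoid opens $U_i$ that trivialize $L_0$. By Lemma 5, every $L_n$ has a generator $e_{i,n}$ on $U_i$. By Lemma 3, these generators can be rescaled so that $e_{i,n+1}^{\otimes p}=e_{i,n}$. The sequences $(e_{j,n}/e_{i,n})_n$ are then transition functions of a line bundle on $X^\flat$ that maps to $(L_n)$.

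*The kernel.* The proof of Theorem 1 attaches to each $L\in\ker\theta$ a sequence $(c_n)$ of global units. Refining the cover or changing the local generators of $L$ leaves it unchanged, provided we keep the trivializations of the $L_n$. Changing those by global units $a_n$ multiplies $c_n$ by $a_{n+1}^p/a_n$. We thus obtain a homomorphism $\ker\theta\to\varprojlim^1\mathcal O(X)^\times$, which is injective by the same proof.

Conversely, given $(c_n)$, Lemma 3 provides units $f_{i,n}$ on an affinoid perfectoid cover with $f_{i,n+1}^p=c_nf_{i,n}$. The cocycle $(f_{i,n}/f_{j,n})_n$ defines a preimage of $(c_n)$.

The last assertion follows from Lemma 3. ∎

Some hypothesis on global functions is necessary.

**Proposition 7.** *There is a quasicompact perfectoid space over $K=\mathbb C_p$ for which $\theta$ is not injective.*

*Proof.* Let $D$ be the perfectoid unit disc, with ring $A=K\langle T^{1/p^\infty}\rangle$. Choose a character $\chi:\mathbb Z[1/p]\to\mu_{p^\infty}$ with kernel $\mathbb Z$, and let $\gamma$ be the automorphism $T^q\mapsto\chi(q)T^q$. It preserves the disjoint rational opens

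$$
W_0=\{|T|=1\},\qquad W_1=\{|T|\le|p|\}.
$$

Form $X$ by gluing two copies of $D$ along $W_0\sqcup W_1$, using the identity on $W_0$ and $\gamma$ on $W_1$.

Comparing coefficients shows that $A$ injects into $\mathcal O(W_0)=K\langle T^{\pm1/p^\infty}\rangle$ and into $\mathcal O(W_1)=K\langle(T/p)^{1/p^\infty}\rangle$. So a global function on $X$ is a pair $f,g\in A$ with $f=g$ and $f=\gamma g$. That is, $\mathcal O(X)=K\langle T\rangle$.

Choose $t_n\in K$ with $t_n^{p^n}=p$. Recursively choose integers $k_n>\deg P_n$, where

$$
c_n=1+t_nT^{k_n}\in K\langle T\rangle^\times,\qquad P_n=\prod_{l<n}c_l^{\,p^l}.
$$

For $m>n$, the coefficient of $T^{k_np^n}$ in $P_m$ is then $t_n^{p^n}=p$.

Suppose that (3) has a solution in $K\langle T\rangle^\times$. Dividing each $a_n$ by $a_n(0)$ gives another solution. The constant term of a unit of $K\langle T\rangle$ dominates its other coefficients, so now $a_n\in1+TK^\circ[[T]]$. Hence $a_m^{p^m}\equiv1$ modulo $(p,T)^{m+1}$.

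Since $a_0=P_m\,a_m^{p^m}$, the polynomials $P_m$ converge coefficientwise to $a_0$. Thus infinitely many coefficients of $a_0$ equal $p$, which contradicts $a_0\in K\langle T\rangle$. By Theorem 6, $\ker\theta\ne0$. ∎

## 4. Complement: projectivoid space

Fix $r\ge1$. Projectivoid space $\mathbb P=\mathbb P^{r,\mathrm{perf}}_K$ is glued from perfectoid unit polydiscs $U_0,\dots,U_r$, where $U_j$ has coordinates $(T_k/T_j)^{1/p^n}$. For $d\in\mathbb Z[1/p]$, the line bundle $\mathcal O(d)$ has generator $T_i^d$ on $U_i$ and transition functions $(T_j/T_i)^d$.

### The functor of points

A *datum* on $X$ consists of line bundles $L_n$ for $n\ge0$, global sections $s_{0,n},\dots,s_{r,n}$ that generate $L_n$, and isomorphisms $L_{n+1}^{\otimes p}\cong L_n$ taking $s_{k,n+1}^{\otimes p}$ to $s_{k,n}$. The standard datum on $\mathbb P$ is $(\mathcal O(1/p^n),T_k^{1/p^n})$.

The following proof uses the same charts as the original, but needs no gluing computations.

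**Theorem 8** ([DH19, Theorem 4.5]). *Every datum on $X$ is isomorphic to the pullback of the standard datum along a unique $K$-morphism $X\to\mathbb P$.*

*Proof.* Since the sections generate, there is at most one isomorphism between two data. Local isomorphisms therefore glue, and it suffices to prove the statement on all sufficiently small open subsets of $X$.

Let $X_j$ be the open set where $s_{j,0}$ generates $L_0$ and $|s_{k,0}/s_{j,0}|\le1$ for all $k$. These sets cover $X$: near a given point, trivialize $L_0$ and choose a section with largest absolute value at that point. For the standard datum these sets are the $U_j$. We may thus assume $X=X_j$, and any morphism inducing the datum must land in $U_j$.

Now $s_{j,n}$ trivializes $L_n$, because its $p^n$th power trivializes $L_0$. So the datum, up to isomorphism, is exactly a family

$$
x_{k,n}=s_{k,n}/s_{j,n}\in\mathcal O^+(X)\quad(k\ne j),\qquad x_{k,n+1}^p=x_{k,n}.
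$$

By the universal property of the perfectoid polydisc, such a family is exactly a morphism $X\to U_j$. ∎

### Vector bundles on the polydisc

Vector bundles on an affinoid perfectoid space correspond to finite projective modules [KL, Theorem 8.2.22]. Like [DH19], we use Lütkebohmert's theorem that finite projective modules over an ordinary Tate algebra are free [L, Satz 1]. We replace the appeal in [DH19] to Gabber and Ramero's theorem on henselian pairs by the standard approximation of idempotents from Banach algebra K-theory.

**Theorem 9** ([DH19, §2]). *Finite projective modules over $A=K\langle T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}\rangle$ are free.*

*Proof.* Write the module as the image of an idempotent matrix $e$, and put $M=\max(1,\|e\|)$. The Tate algebras $A_m=K\langle T_1^{1/p^m},\dots,T_r^{1/p^m}\rangle$ have dense union in $A$. Choose a matrix $a$ over some $A_m$ with $\|a-e\|<M^{-3}$. Then $d=a^2-a$ has norm less than $M^{-2}$.

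The substitution $a\mapsto a+(1-2a)d$ replaces $d$ by $d^2(4d-3)$ and moves $a$ by at most $M\|d\|$. Its iterates converge to an idempotent $e'$ over $A_m$ with $\|e'-e\|<M^{-1}$. The matrix

$$
u=e'e+(1-e')(1-e)=1+(e'-e)(2e-1)
$$

is invertible, since $\|u-1\|<1$, and satisfies $ue=e'u$. So the module is extended from $A_m$, and it is free by Lütkebohmert's theorem. ∎

### The Picard group

For generalizations of the next theorem, see [DRW] and [H].

**Theorem 10** ([DH19, Theorem 3.4]). *The map $\mathbb Z[1/p]\to\operatorname{Pic}\mathbb P$, $d\mapsto\mathcal O(d)$, is an isomorphism.*

*Proof.* For $U_I=\bigcap_{i\in I}U_i$, the algebra $\mathcal O(U_I)$ has an orthonormal basis consisting of the monomials $T^\alpha$ with

$$
\alpha\in\mathbb Z[1/p]^{r+1},\qquad\textstyle\sum_i\alpha_i=0,\qquad\alpha_i\ge0\ \text{ for }i\notin I.
$$

For each $\alpha$ of sum zero, choose an index $j(\alpha)$ with $\alpha_{j(\alpha)}\ge0$. Given an additive cocycle $z$ of positive degree, define $w$ by taking the coefficient of $T^\alpha$ in $w_{i_0\dots i_q}$ to be its coefficient in $z_{j(\alpha)i_0\dots i_q}$. The choice of $j(\alpha)$ ensures that $w$ is a cochain. Also $\delta w=z$ and $\|w\|\le\|z\|$. So this cover satisfies $(*)$.

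The reduction of $\mathcal O(U_I)^\circ$ modulo the maximal ideal of $K^\circ$ is a domain whose units are scalar multiples of monomials. Thus the norm is multiplicative, and every unit of $\mathcal O(U_I)$ has the form $\lambda T^\alpha(1+h)$, with $\lambda\in K^\times$, $\|h\|<1$, and a unique $\alpha$ supported on $I$. For $I=\{i\}$ this forces $\alpha=0$. Consequently $\mathcal O(d)$ is trivial only when $d=0$.

By Theorem 9, any line bundle $L$ is trivial on each $U_i$. It therefore has a cocycle

$$
g_{ij}=\lambda_{ij}(T_j/T_i)^{d_{ij}}(1+h_{ij}),\qquad\|h_{ij}\|<1.
$$

Comparing leading terms in $g_{ij}g_{jk}=g_{ik}$ shows that the $d_{ij}$ with $i\ne j$ have a common value $d$, and that $|\lambda_{ij}\lambda_{j0}/\lambda_{i0}-1|<1$. So $L\otimes\mathcal O(-d)$ is represented by the cocycle $g_{ij}(T_i/T_j)^d\lambda_{j0}/\lambda_{i0}$, which is at distance less than $1$ from $1$. Lemma 4 gives $L\cong\mathcal O(d)$. ∎
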